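\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathfrak I}}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}

\title[Isomorphism Classes with Given Slopes]
{Enumeration of Isomorphism Classes of Extensions of Local Fields
with Given Ramification Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a local field of residue characteristic $p$. For $p$-adic $F$, the
number of isomorphism classes of extensions with residue degree $f$ and
ramification index $e$ was found by Hou and Keating when $p^2\nmid e$, and by
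Monge in general. We count the classes whose Herbrand function, and hence
discriminant, is also prescribed. The formula is explicit for all $f$ and $e$
when $F=\Q_p$, when $F$ is tamely ramified over some $\Q_p(\zeta_{p^r})$, and
when $F$ has characteristic $p$. It is explicit for every $F$ when
$p^5\nmid e$, in terms of cyclotomic ramification and filtered unit groups. For
odd $p$ we show that these data no longer determine the count when $e=p^5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a local field whose residue field has $q$ elements and
characteristic $p$, and let $\Omega$ be a separable closure of $F$. Let $K/F$ be
a subextension with residue degree $f$ and ramification index $e=p^me_0$, where
$p\nmid e_0$. Its Herbrand function (see the appendix to \cite{Del}) has the form
$\psi_{K/F}=e_0\psi_\sigma$, where
\begin{equation}
\psi_\sigma(y)=y+\sum_{i=1}^m(p^i-p^{i-1})\max\{0,y-\sigma_i\}\qquad(y\ge0).
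\end{equation}
The rational numbers $0<\sigma_1\le\dots\le\sigma_m$ are the \emph{slopes} of
$K/F$. The exponent of the discriminant of $K/F$ is
\begin{equation}\label{disc}
f\Bigl(e-1+e_0\sum_{i=1}^m(p^i-p^{i-1})\sigma_i\Bigr).
\end{equation}
Our subject is the number $\II(F,f,e,\sigma)$ of $F$-isomorphism classes of
extensions with invariants $f,e,\sigma$. In the language of \cite{Fam}, this is
the number of fields in a family.

When a class is given the weight $1/|\Aut(K/F)|$, the count is known. It is due
to Krasner \cite{Kra} for fixed discriminant, and to Sinclair \cite{Sin} for
fixed slopes; see also \cite{Fam}. The unweighted total
$\II(F,f,e)=\sum_\sigma\II(F,f,e,\sigma)$ over a $p$-adic field was determined by
Hou and Keating \cite{HK} for $p^2\nmid e$, and in part for $p^2\parallel e$.
Monge \cite{Mon} then determined it for all $e$, and proposed the count with
fixed discriminant as a subject for later work. We know of no published
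solution, even over $\Q_p$. The difficulty is that the number of cyclic
extensions of a field $E$ with given conductors depends on the position of the
roots of unity in the unit filtration of $E$ (Miki \cite{Mik}, Pagano
\cite{Pag}). This position varies within a family.

We express $\II(F,f,e,\sigma)$, for every $F$, as a finite sum of masses
(Theorem~\ref{general}). We evaluate these masses explicitly in the following
cases:
\smallskip

(i) $f,e,\sigma$ are arbitrary, and $F$ has characteristic $p$ or is tamely
ramified over $\Q_p(\zeta_{p^r})$ for some $r\ge0$ (Theorem~\ref{main1});

(ii) $F,f,\sigma$ are arbitrary and $p^5\nmid e$ (Theorem~\ref{main2}).
\smallskip

\noindent In particular, we obtain the size of every family over $\Q_p$, and the
number of $p$-adic fields of any given degree and discriminant. In case (ii) the
answer depends on $F$ only through discrete invariants of its cyclotomic
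extensions and filtered unit groups. One would like this to hold for all $e$, but
Theorem~\ref{main3} shows that for odd $p$ it fails at $e=p^5$. For the remaining
fields $F$ with $p^5\mid e$, we evaluate the masses only under the extra
conditions listed in Theorem~\ref{main1}.

As in \cite{HK} and \cite{Mon}, we count automorphisms by class field theory.
The main new step, Proposition~\ref{joint}, gives the joint distribution of the
slopes of a random extension and the position of a fixed unit in its unit
filtration. For extensions of an unramified extension of $\Q_p(\zeta_p)$, the
distribution of the filtered unit group alone was found by Pagano \cite{Pag}. We
borrow from him the idea of revealing a defining equation one digit at a time.

Section~\ref{prep} collects facts about unit groups, and Section~\ref{red}
reduces the count to masses. These are computed in Sections~\ref{mass0}
and~\ref{mass1}. Cases (i) and (ii) are completed in Sections~\ref{alle}
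and~\ref{p4}, and Section~\ref{p5} contains the counterexample.

For a local field $E$ we write $\OO_E$, $\nu_E$, $q_E$ for the ring of integers,
the normalized valuation, and the size of the residue field. Put $e_E=\nu_E(p)$
and $e_E^*=pe_E/(p-1)$; both are $\infty$ in characteristic $p$. The
\emph{level} of a principal unit $x$ is $\nu_E(x-1)$. The units of level at least
$i$ form the group $U_{E,i}$, and $U_E=U_{E,1}$. Teichm\"uller representatives
are written $[c]$. Given a uniformizer $\pi$ and $X=\sum_N[X_N]\pi^N\in\OO_E$, we
call $X_N$ the \emph{digit} of $X$ in \emph{place} $N$, and we put
\begin{equation}
\omega_j(X)=\min\{N:X_N\ne0,\ \nu_p(N)\le j\},\qquad\omega_{-1}(X)=\infty,
\end{equation}
with $\min\emptyset=\infty$. Finally, $F_d/F$ is the unramified extension of
degree $d$, $\phi$ is the Euler function, $\mu_N$ is the group of $N$th roots of
unity, and in characteristic $0$ the $\zeta_{p^s}$ are compatible generators of
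the groups $\mu_{p^s}$.

\section{Preparatory Results about Unit Groups}\label{prep}

Fix a local field $E$, write $U=U_E$ and $U_i=U_{E,i}$, and put
$\rho(i)=\min\{pi,i+e_E\}$. We use the following facts from I, \S5 of \cite{FV}.
The $p$th power map induces homomorphisms
$U_i/U_{i+1}\to U_{\rho(i)}/U_{\rho(i)+1}$. These are bijective unless
$i=e_E/(p-1)$, in which case the kernel is the image of $\mu_p\cap E$. For
$i>e_E/(p-1)$ we have $U_i^p=U_{i+e_E}$. Consequently, if
\begin{equation}
\kappa(c)=|\{i:1\le i\le c,\ p\nmid i,\ i<e_E^*\}|,
\end{equation}
then $[U:U^pU_{c+1}]$ is $q_E^{\kappa(c)}$ for $c<e_E^*$, and
$q_E^{\kappa(c)}|\mu_p\cap E|$ for $c\ge e_E^*$.

For a sequence $u=(u_1,\dots,u_k)$ of nonnegative integers, define
\begin{equation}
V(u)=V_E(u)=U_{u_k+1}\,U_{u_{k-1}+1}^p\cdots U_{u_1+1}^{p^{k-1}}\,U^{p^k}.
\end{equation}
Call $u$ \emph{reduced} if $\rho(u_j)\le u_{j+1}$ for all $j<k$, and \emph{small}
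if in addition every $u_j$ is less than $e_E^*$. A small sequence satisfies
$pu_j\le u_{j+1}$. For any $u$, put
\begin{equation}\label{ubar}
\bar u_k=u_k,\qquad
\bar u_j=\min\bigl\{u_j,\ \max\{\lfloor\bar u_{j+1}/p\rfloor,\bar u_{j+1}-e_E\}\bigr\}.
\end{equation}
Then $\bar u$ is reduced. We have $V(\bar u)=V(u)$, since
$U_i^p\subset U_{\bar u_{j+1}+1}$ whenever $i$ exceeds the maximum in
(\ref{ubar}).

\begin{prop}\label{index}
Let $u$ be reduced, and let $t$ be the number of $u_j$ less than $e_E^*$. Then
\begin{equation}
[U:V(u)]=q_E^{\kappa(u_1)+\dots+\kappa(u_k)}\,
|\mu_{p^{k-t}}\cap V(u_1,\dots,u_t)|.
\end{equation}
\end{prop}

\begin{proof}
Put $u_0=0$, $V_0=U$, and $V_j=V(u_1,\dots,u_j)=U_{u_j+1}V_{j-1}^p$. The $p$th
power map $U/V_{j-1}\to U/V_j$ has cokernel $U/U^pU_{u_j+1}$. Since
$\rho(u_{j-1})\le u_j$, any $z\in U$ with $z^p\in U_{u_j+1}$ lies in
$(\mu_p\cap E)U_{u_{j-1}+1}$. Hence the kernel is the image of $\mu_p\cap E$.

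If $j\le t$ then $u_{j-1}<e_E/(p-1)$, so the kernel is trivial and
$[U:V_j]=q_E^{\kappa(u_j)}[U:V_{j-1}]$. If $j>t$ we get
\[
[U:V_j]=q_E^{\kappa(u_j)}\,|\mu_p\cap V_{j-1}|\,[U:V_{j-1}].
\]
In this case $\rho(u_j-e_E)=u_j$, so $u_j-e_E\ge u_{j-1}$. Since
$U_{u_j+1}=U_{u_j-e_E+1}^p$, it follows that $V_j=V_{j-1}^p$. The product of the
numbers $|\mu_p\cap V_{j-1}|$ for $t<j\le k$ is therefore the order of the kernel
of the $p^{k-t}$th power map on $V_t$.
\end{proof}

\begin{lem}\label{V}
Let $u=(u_1,\dots,u_t)$ be small, with $t\ge1$.

(i) For $y\in U$, we have $y^p\in V(u)$ if and only if
$y\in V(u_1,\dots,u_{t-1})$.

(ii) Suppose $u_t<e_E$ and $1+X\in U$. Then $1+X\in V(u)$ if and only if
$\omega_j(X)>p^ju_{t-j}$ for $0\le j<t$.

(iii) Let $E/L$ be totally and tamely ramified of degree $n$, and let $x\in U_L$.
Then $x\in V_E(u)$ if and only if
$x\in V_L(\lfloor u_1/n\rfloor,\dots,\lfloor u_t/n\rfloor)$.
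\end{lem}

\begin{proof}
(i) This is the triviality of the kernel in the preceding proof.

(ii) Both conditions depend only on $X$ modulo $\pi^{u_t+1}$. The ring
$\OO_E/(\pi^{u_t+1})$ has characteristic $p$, so in it
$(1+Z)^p=1+\sum_N[Z_N^p]\pi^{pN}$. The claim follows by induction on $t$, applied
to $Z$.

(iii) We have
$N_{E/L}(U_{E,c+1})\subset U_{L,\lfloor c/n\rfloor+1}\subset U_{E,c+1}$.
Moreover $N_{E/L}(x)=x^n$, and $n$ is prime to $p$.
\end{proof}

\section{Reduction to Masses}\label{red}

Let $L$ be a local field, let $x\in U_L$, and let $\psi$ be a function. Define
\begin{equation}
\MM(L,\psi;x,u)=\sum_E\frac1{|\Aut(E/L)|},
\end{equation}
where $E$ runs over the isomorphism classes of separable totally ramified
extensions of $L$ with $\psi_{E/L}=\psi$ and $x\in V_E(u)$. We write
$\MM(L,\psi)$ when the last condition is omitted. Both sums vanish unless
$\psi=n_0\psi_\tau$ for a positive integer $n_0$ prime to $p$ and a sequence of
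slopes $\tau=(\tau_1,\dots,\tau_a)$. In that case every $E$ has degree $n=n_0p^a$
and $e_E=ne_L$. The notions of Section~\ref{prep} will always refer to this value
of $e_E$.

For such a $\psi$ and any $u=(u_1,\dots,u_k)$, let $t$ be the number of
$\bar u_j$ less than $e_E^*$, and put
\begin{equation}\label{A}
\begin{split}
{\mathfrak A}(L,\psi,u)=q_L^{\sum_j\kappa(\bar u_j)}\biggl[&\MM(L,\psi)\\
&+\sum_{s=1}^{k-t}\frac{\phi(p^s)}{[L_s:L]}\,
\MM\bigl(L_s,\psi\circ\psi_{L_s/L}^{-1};\zeta_{p^s},(\bar u_1,\dots,\bar u_t)\bigr)\biggr].
\end{split}
\end{equation}
Here $L_s=L(\zeta_{p^s})$, and the sum is restricted to those $s$ for which
$L_s/L$ is totally ramified. In characteristic $p$ we have $t=k$, so the sum is
empty. Let $1_J$ denote the characteristic vector of $J\subset\{1,\dots,k\}$.

\begin{thm}\label{general}
For every local field $F$ and all $f,e,\sigma$,
\begin{equation}\label{formula}
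\II(F,f,e,\sigma)=\frac1f\sum_{d\mid f}\phi\Bigl(\frac fd\Bigr)
\sum_{g\mid(e_0,q^d-1)}\phi(g)\sum_{\tau}\sum_{J}(-1)^{|J|}\,
{\mathfrak A}(F_d,\psi,u-1_J).
\end{equation}
Here $\tau$ runs over the distinct submultisets of $\sigma$, we put
$\psi=(e_0/g)\psi_\tau$, and $u_1\le\dots\le u_k$ are the values of $\psi$ on the
complementary multiset $\sigma\setminus\tau$. Only those $\tau$ for which all
$u_j$ are integers are included, and $J$ runs over the subsets of
$\{1,\dots,k\}$.
\end{thm}

\begin{proof}
We follow \cite{Mon}, keeping track of the slopes. The number
$fe\,\II(F,f,e,\sigma)$ counts the pairs $(K,\alpha)$, where $K\subset\Omega$ has
the given invariants and $\alpha\in\Aut(K/F)$. By class field theory, such a pair
is specified by the fixed field $E$ of $\alpha$ and a character
$\chi:E^\times\to\Q/{\mathbb Z}$ of order $[K:E]$. The field $E$ is totally
ramified of some degree $n$ over some $F_d$, and the restriction $\chi_0$ of
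$\chi$ to $\OO_E^\times$ has order $e/n$. Each such $\chi_0$ has $(e/n)\phi(f/d)$
extensions to $E^\times$ of order $(e/n)(f/d)$. Each $F_d$-isomorphism class of
fields $E$ has $n/|\Aut(E/F_d)|$ members in $\Omega$. Therefore
\[
\II(F,f,e,\sigma)=\frac1f\sum_{d\mid f}\phi\Bigl(\frac fd\Bigr)
\sum_{E/F_d}\frac{|\{\chi_0:\psi_{K/E}\circ\psi_{E/F_d}=e_0\psi_\sigma\}|}{|\Aut(E/F_d)|},
\]
where the inner sum is over isomorphism classes of totally ramified extensions.

The character $\chi_0$ consists of a tame character, of some order $g\mid q^d-1$,
and a character $\chi_1$ of $U_E$, of some order $p^k$. There are $\phi(g)$
choices for the former. Let $u_j$ be the largest $i$ such that $p^{k-j}\chi_1$ is
nontrivial on $U_{E,i}$. Then $\psi_{K/E}=g\psi_u$. Hence the condition on
$\chi_0$ says that $\psi_{E/F_d}=\psi$ and $u$ are as in the statement, for some
$\tau$. By inclusion and exclusion, the number of $\chi_1$ with given $u$ is
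\[
\sum_J(-1)^{|J|}[U_E:V_E(u-1_J)].
\]

It remains to show that ${\mathfrak A}(L,\psi,u)$ is the sum of
$[U_E:V_E(u)]/|\Aut(E/L)|$ over the classes with $\psi_{E/L}=\psi$. Apply
Proposition~\ref{index} to $\bar u$. For a subgroup $V$ of $U_E$, the order of
$\mu_{p^{k-t}}\cap V$ is $1+\sum\phi(p^s)$, summed over the $1\le s\le k-t$ with
$\zeta_{p^s}\in V$. A field $E$ containing $\zeta_{p^s}$ receives exactly
$[L_s:L]$ embeddings of $L_s$ over $L$. Hence the mass of such fields over $L$ is
their mass over $L_s$ divided by $[L_s:L]$. This gives (\ref{A}).
\end{proof}

\section{Determination of $\MM(L,\psi)$}\label{mass0}

The value of $\MM(L,\psi)$ is known (\cite{Sin}, \cite{Fam}). We derive it in a
form to which the condition $x\in V_E(u)$ can be added.

Let $\psi=n_0\psi_\tau$ and $n=n_0p^a$ be as above, and fix a uniformizer
$\varpi$ of $L$. Choose elements $c_0\ne0,c_1,c_2,\dots$ of the residue field
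independently and uniformly at random, and put
\begin{equation}
H(T)=T^n\sum_{r\ge0}[c_r]T^r,\qquad\OO_E=\OO_L[[T]]/(\varpi-H(T)).
\end{equation}
Then $E/L$ is totally ramified of degree $n$, and the image $\pi$ of $T$ is a
uniformizer. Let $I_N$ be the ideal of $\OO_L[[T]]$ generated by the monomials
$\varpi^iT^r$ with $ni+r\ge N$.

The sequences $(c_r)$ correspond bijectively to the Eisenstein polynomials
satisfied by $\pi$. Two sequences agree for $r<M$ if and only if their
polynomials are congruent modulo $I_{n+M}$, so the polynomial is distributed
according to Haar measure. By Serre's computation \cite{Ser}, a given separable
extension with Herbrand function $\psi$ therefore occurs with probability
$q_L^{-P_0}/|\Aut(E/L)|$, where
\begin{equation}\label{P}
P_j=n_0p^j\sum_{i=1}^{a-j}(p^i-p^{i-1})\tau_i\qquad(0\le j\le a).
\end{equation}
Inseparable extensions occur with probability $0$.

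Put $v(r)=\min\{a,\nu_p(r)\}$. The indices of inseparability of $E/L$ are
\[
i_j=\min_{c_r\ne0}\bigl(r+e_E\max\{0,v(r)-j\}\bigr)\qquad(0\le j\le a),
\]
where $\infty\cdot0=0$. By a theorem of Fried \cite{Fri} and Heiermann \cite{Hei}
(see also \cite{Kea}), we have $n\psi_{E/L}^{-1}(y)=\min_j(i_j+p^jy)$. On the
other hand $n\psi^{-1}(y)=\min_j(P_j+p^jy)$. Each of these last lines meets the
graph of $n\psi^{-1}$, and for $j<a$ it does so in more than one point exactly
when $j$ belongs to
\[
{\mathcal S}=\{0\le j<a:\ j=0\text{ or }\tau_{a-j}<\tau_{a-j+1}\}.
\]
Thus $\psi_{E/L}=\psi$ if and only if $i_j\ge P_j$ for all $j$, with equality for
$j\in{\mathcal S}$.

For $S\subset{\mathcal S}$, put $d_j=\lfloor P_j\rfloor$ if $j\in S$, and
$d_j=\lceil P_j\rceil-1$ otherwise. Define $\delta^S=(\delta_0,\dots,\delta_a)$ by
\begin{equation}\label{delta}
\delta_0=d_0,\qquad\delta_{j+1}=\max\{d_{j+1},\delta_j-e_E\}.
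\end{equation}
The sequences $(d_j)$ and $(\delta_j)$ are nonincreasing, with $\delta_j\ge0$ for
$j<a$ and $\delta_a\ge-1$. The inequalities $i_j>d_j$ for all $j$ are together
equivalent to the event $\DD(\delta^S)$, where
\[
\DD(\delta):\qquad c_r=0\text{ for all }r\text{ such that }0\le r\le\delta_{v(r)}.
\]
Its probability is
\begin{equation}\label{Pi}
\Pi(\delta)=
\begin{cases}
\displaystyle\prod_{j<a}q_L^{\lfloor\delta_j/p^{j+1}\rfloor-\lfloor\delta_j/p^j\rfloor}
&\text{if }\delta_a<0,\\
0&\text{if }\delta_a\ge0.
\end{cases}
\end{equation}
Inclusion and exclusion now gives the following.

\begin{prop}\label{plain}
We have
\[
\MM(L,\psi;x,u)=q_L^{P_0}\sum_{S\subset{\mathcal S}}(-1)^{|S|}
\Pr\bigl(\DD(\delta^S)\text{ and }x\in V_E(u)\bigr).
\]
In particular,
\begin{equation}\label{M0}
\MM(L,\psi)=q_L^{P_0}\sum_{S\subset{\mathcal S}}(-1)^{|S|}\Pi(\delta^S).
\end{equation}
\end{prop}

\section{Determination of $\MM(L,\psi;x,u)$}\label{mass1}

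We keep the notation of Section~\ref{mass0}, and assume that $L$ has
characteristic $0$. The carries in the arithmetic of $\OO_E$ depend on the random
sequence $(c_r)$. The first lemma controls this dependence.

\begin{lem}\label{stable}
Let $\Phi\in I_N$ and $M\ge1$.

(i) The digits of $\Phi(\pi)$ in places less than $N+M$ depend only on $\Phi$ and
$c_0,\dots,c_{M-1}$.

(ii) Suppose that $j<a$, that $\Phi\in\OO_L[[T^{p^{j+1}}]]$, and that $c_r=0$
whenever $r<M$ and $\nu_p(r)\le j$. Then $\omega_j(\Phi(\pi))\ge N+M$.
\end{lem}

\begin{proof}
(i) Every element of $I_N$ is congruent to some $[c]T^N$ modulo
$I_{N+1}+(\varpi-H)I_{N-n}$. By iteration, $\Phi$ is congruent to a polynomial
with Teichm\"uller coefficients, of degree less than $N+M$, modulo
$I_{N+M}+(\varpi-H)I_{N-n}$. The coefficients give the digits in question. The
last ideal is unchanged when an element of $I_{n+M}$ is added to $H$.

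(ii) By (i) we may assume that $c_r=0$ for all $r$ with $\nu_p(r)\le j$. Then $H$
is a series in $T^{p^{j+1}}$, and the reduction in (i) can be carried out inside
$\OO_L[[T^{p^{j+1}}]]$.
\end{proof}

Let $y\in U_L$ have level $w$ prime to $p$. We can choose $\varpi$ so that
$\lambda=y-1$ equals $[c]\varpi^w$ for some $c\ne0$. Put
$\ell=nw=\nu_E(\lambda)$, and note that $\nu_p(\ell)=a$.

\begin{lem}\label{digits}
Fix $c_0$. For each $M$, the map
$(c_1,\dots,c_M)\mapsto(\lambda_{\ell+1},\dots,\lambda_{\ell+M})$ is a
well-defined bijection. If $\delta_0\ge\dots\ge\delta_{a-1}\ge0$ and
$\delta_a=-1$, then $\DD(\delta)$ holds if and only if
$\omega_j(\lambda)>\ell+\delta_j$ for all $j<a$.
\end{lem}

\begin{proof}
We have $[c]H^w\in[cc_0^w]T^\ell+I_{\ell+1}$. By Lemma~\ref{stable}(i), the digit
$\lambda_{\ell+r}$ is the sum of $wcc_0^{w-1}c_r$ and a function of
$c_0,\dots,c_{r-1}$. This proves the first claim. Lemma~\ref{stable}(ii), applied
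to the constant $\Phi=\lambda$, shows that $\DD(\delta)$ implies the stated
inequalities. The two conditions prescribe the vanishing of equally many
coordinates, so by the first claim they are equivalent.
\end{proof}

Suppose now that $a\ge1$ and $\ell<e_E^*$. For $X\in\OO_E$ of valuation $\ell/p$,
write $X(T)=\sum_N[X_N]T^N$. Since $p\in I_{e_E}$ and $e_E+\ell/p>\ell$, we have
\begin{equation}\label{lead}
(1+X(T))^p-1\in[X_{\ell/p}^p]T^\ell+I_{\ell+1}.
\end{equation}

\begin{lem}\label{power}
Suppose $j<a$, $N>\ell$, and $\omega_j(\lambda)\ge N$. Let $\nu_E(X)=\ell/p$, and
put $Y=(1+X)^p-1$ and $R=\min\{N+1,p\omega_{j-1}(X)\}$. Then
\[
\min\{R,\omega_j(Y)\}=\min\{R,e_E+\omega_j(X)\}.
\]
\end{lem}

\begin{proof}
Write $X=X'+X''$, where $X'$ consists of the terms in places divisible by
$p^{j+1}$. Then $\nu_E(X'')=\omega_j(X)$. Put
\[
\Phi=(1+X'(T))^p-1+\sum_{\nu_p(r)=j}[X_r^p]T^{pr}.
\]
This is a series in $T^{p^{j+1}}$, and it lies in
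$[X_{\ell/p}^p]T^\ell+I_{\ell+1}$. By Lemma~\ref{digits}, the hypothesis of
Lemma~\ref{stable}(ii) holds with $M=N-\ell$. Hence
$\omega_j(\Phi(\pi))\ge N+1$. The multinomial theorem gives
\[
Y\equiv\Phi(\pi)+\sum_{\nu_p(r)<j}[X_r^p]\pi^{pr}+pX''\pmod{p\pi X''}.
\]
The middle term has valuation $p\omega_{j-1}(X)\ge R$. So, modulo $\pi^R$, the
element $Y$ differs from $\Phi(\pi)$ by an element of valuation
$e_E+\omega_j(X)$. If this number is finite then it is not divisible by
$p^{j+1}$, because $p^a\mid e_E$. The lemma follows.
\end{proof}

Call $x\in U_L$ \emph{$t$-simple of type $(h,w)$} if $0\le h\le t$ and
\begin{equation}
x\in y^{p^h}\,U_L^{p^t}\,U_{L,e_L^*}
\end{equation}
for some $y\in U_L$ of level $w$ prime to $p$. When $t\le1$, every $x\in U_L$ is
$t$-simple.

\begin{prop}\label{joint}
Let $u=(u_1,\dots,u_t)$ be small and let $x$ be $t$-simple of type $(h,w)$. Put
$\ell=nw$. Let $b_j=p^ju_{t-h-j}$ for $0\le j<t-h$, and $b_j=0$ for $j\ge t-h$.
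For $\delta=\delta^S$, define $\gamma^S=(\gamma_0,\dots,\gamma_a)$ by
\begin{equation}\label{B}
\begin{split}
B_0&=b_0,\qquad
B_{j+1}=\max\bigl\{b_{j+1},\ p(\min\{B_j,\ell+\delta_j\}-e_E)\bigr\},\\
\gamma_j&=\max\{\delta_j,B_j-\ell\}.
\end{split}
\end{equation}
Then
\begin{equation}\label{M1}
\MM(L,\psi;x,u)=q_L^{P_0}\sum_{S\subset{\mathcal S}}(-1)^{|S|}\Pi(\gamma^S).
\end{equation}
\end{prop}

\begin{proof}
The group $V_E(u)$ contains $U_L^{p^t}U_{L,e_L^*}$. By Lemma~\ref{V}(i) we may
therefore assume that $h=0$ and $x=y=1+\lambda$. Let ${\mathcal E}$ be the event
that $\DD(\delta)$ holds and $y\in V_E(u)$. By Proposition~\ref{plain}, it
suffices to prove that $\Pr({\mathcal E})=\Pi(\gamma)$.

The sequence $(b_j)$ is nonincreasing. So is $(B_j)$, since $p(B-e_E)\le B$ for
$B\le e_E^*$. If $\delta_a\ge0$ then both sides vanish. If $\ell>b_0$ then
$y\in V_E(u)$ always holds and $\gamma=\delta$. Hence we assume that
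$\delta_a=-1$ and $\ell\le b_0<e_E^*$. Put $D_j=\ell+\delta_j$.

If $t\ge2$ then $u_{t-1}\le u_t/p<e_E$. So by Lemma~\ref{V}(ii), we have
$y\in V_E(u)$ if and only if there is $X\in\pi\OO_E$ such that $Y=(1+X)^p-1$
satisfies
\begin{equation}\label{witness}
Y\equiv\lambda\pmod{\pi^{b_0+1}},\qquad
p\omega_j(X)>b_{j+1}\quad\text{for all }j\ge0.
\end{equation}
Such an $X$ has valuation $\ell/p$. If $a=0$ this is impossible, and also
$\Pi(\gamma)=0$. Thus we assume $a\ge1$.

We first show that $\DD(\delta)$ and (\ref{witness}) force the stronger
inequalities
\begin{equation}\label{strong}
p\omega_j(X)>B_{j+1}\qquad(0\le j<a).
\end{equation}
By induction we may assume that $p\omega_{j-1}(X)>B_j$; this is trivial for
$j=0$. Lemma~\ref{digits} gives $\omega_j(\lambda)>D_j$, and $B_j\le b_0$, so
$\omega_j(Y)>\min\{B_j,D_j\}$. Lemma~\ref{power} with $N=D_j+1$ now gives
$e_E+\omega_j(X)>\min\{B_j,D_j\}$. Together with (\ref{witness}), this proves
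(\ref{strong}).

Since $p\omega_{a-1}(X)=\ell$, the event ${\mathcal E}$ is empty when
$B_a\ge\ell$, as required. Assume from now on that $B_a<\ell$. Then the
inequalities in (\ref{witness}) with $j\ge a$ hold automatically.

Fix $c_0$. By Lemma~\ref{digits}, the digits $\lambda_N$ with $N>\ell$ are
independent and uniform. For $N>\ell$, let ${\mathcal E}_N$ be the conjunction of
the following two conditions.
\smallskip

(a) $\omega_j(\lambda)\ge\min\{N,D_j+1\}$ for all $j<a$.

(b) Some $X$ of valuation $\ell/p$ satisfies (\ref{strong}) and
$Y\equiv\lambda\pmod{\pi^{\min\{N,b_0+1\}}}$.
\smallskip

\noindent The event ${\mathcal E}_{\ell+1}$ is certain, as one sees by taking
$X=[\lambda_\ell^{1/p}]\pi^{\ell/p}$. For large $N$ we have
${\mathcal E}_N={\mathcal E}$. By (\ref{lead}) and Lemma~\ref{stable}(i), the
digits of $Y$ in places up to and including $N$ depend only on the digits of $X$
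and on the digits of $\lambda$ in places less than $N$. In particular, the latter
digits decide whether ${\mathcal E}_N$ holds. Fix them so that it does, and put
$j=\nu_p(N)$. We claim that ${\mathcal E}_{N+1}$ holds for exactly one value of
$\lambda_N$ if $j<a$ and $N\le\max\{B_j,D_j\}$, and for all values otherwise.

Condition (a) for $N+1$ requires $\lambda_N=0$ if $j<a$ and $N\le D_j$, and
requires nothing otherwise. If $N>b_0$ then (b) does not change and $N$ exceeds
every $B_i$, so the claim holds.

Let $N\le b_0$. Since $N<e_E^*$, the $p$th power map multiplies each level
$i\le N/p$ by $p$, and sends higher levels above $N$. So the digits of $X$ in
places less than $N/p$ are uniquely determined by (b). Take $X$ with no other
nonzero digits. Adding digits in places greater than $N/p$ does not change $Y$
modulo $\pi^{N+1}$. If $p\mid N$, then inserting a digit $\xi$ in place $N/p$
adds $\xi^p$ to $Y_N$. Condition (\ref{strong}) permits $\xi\ne0$ exactly when
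$j\ge a$ or $N>B_j$. In these cases (b) holds for $N+1$ whatever $\lambda_N$ is,
and the claim follows.

In the remaining case we have $j<a$ and $N\le B_j$; this includes $j=0$. Here (b)
holds for $N+1$ if and only if $\lambda_N=Y_N$. This proves the claim if $N>D_j$.
If $N\le D_j$, we must check that the two requirements agree, that is, that
$Y_N=0$. Now (a) gives $\omega_j(\lambda)\ge N$, and (\ref{strong}) gives
\[
p\omega_{j-1}(X)>B_j\ge N,\qquad p\omega_j(X)>B_{j+1}\ge p(N-e_E).
\]
By Lemma~\ref{power} we get $\omega_j(Y)>N$, so $Y_N=0$.

Thus $\Pr({\mathcal E})$ is a product of factors $q_L^{-1}$, one for each
$r=N-\ell>0$ such that $j=\nu_p(r)<a$ and $r\le\gamma_j$. This product is
$\Pi(\gamma)$.
\end{proof}

\section{The Case of Arbitrary $e$}\label{alle}

Formulas (\ref{M0}) and (\ref{M1}) involve only numerical data. Substituting them
into Theorem~\ref{general} gives our first main result.

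\begin{thm}\label{main1}
Let $f,e,\sigma$ be arbitrary.

(i) Suppose $F$ is a finite tamely ramified extension of $\Q_p(\zeta_{p^r})$,
where $r\ge0$. Then $\II(F,f,e,\sigma)$ is given by (\ref{formula}), (\ref{A}),
(\ref{M0}), and (\ref{M1}). In the $s$th term of (\ref{A}) one takes
\[
h=\min\{t,\max\{0,r-s\}\},\qquad w=e_{L_s}/\phi(p^{\max\{r,s\}}).
\]

(ii) Suppose that $F$ has characteristic $p$, or that $F$ is $p$-adic and one of
the following holds: $e(F(\zeta_p)/F)\nmid e$, or $f(F(\zeta_p)/F)\nmid f$, or
every $\sigma_i$ is less than $e_F^*$. Then $\II(F,f,e,\sigma)$ is given by
(\ref{formula}), (\ref{A}), and (\ref{M0}), with the sum over $s$ in (\ref{A})
omitted.
\end{thm}

\begin{proof}
(i) Let $y=\zeta_{p^{\max\{r,s\}}}$. The field $L_s$ is tamely ramified over
$\Q_p(y)$, in which $y-1$ is a uniformizer. So the level of $y$ in $L_s$ is $w$,
and it is prime to $p$. Hence $\zeta_{p^s}$ is $t$-simple of type $(h,w)$, and
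Proposition~\ref{joint} applies.

(ii) Under either divisibility hypothesis, no field $E$ in the proof of
Theorem~\ref{general} contains $\zeta_p$. Under the other two hypotheses we have
$\psi(\sigma_i)\le n\sigma_i<e_E^*$ for all $i$, so $t=k$.
\end{proof}

\begin{rem}
\rm
For $F=\Q_p$ the data are especially simple. Every $L_s/L$ is totally ramified of
degree $\phi(p^s)$, we have $\psi_{L_s/L}=(p-1)\psi_{(1,2,\dots,s-1)}$, and
$(h,w)=(0,1)$. For totally ramified quartic extensions of $\Q_2$ one finds
\[
\begin{array}{c|ccccccc}
\sigma&(\frac13,\frac13)&(1,1)&(1,2)&(\frac53,\frac53)&(1,\frac52)&(2,\frac52)&(2,3)\\[2pt]
\hline
\II&1&3&6&2&8&8&20
\end{array}
\]
With the $10$ classes having $f=2$ and the unramified class, this accounts for
the $59$ quartic fields recorded in \cite{Fam}. For octic extensions with
$\sigma=(2,3,4)$, the terms $\tau=\emptyset,(2),(2,3),(2,3,4)$ contribute
$8+32+128+128=296$.
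\end{rem}

\section{The Case $p^5\nmid e$}\label{p4}

When $p^5\nmid e$, just one kind of mass is not covered by
Proposition~\ref{joint} and Lemma~\ref{V}(iii). For $x\in U_L$, let $\lev_j(x)$
be the supremum of the levels of the elements of $xU_L^{p^j}$. Suppose that
$\zeta_p$ lies in $L$ and is not $2$-simple. Removing $p$th powers twice, we can
write
\begin{equation}\label{two}
\zeta_p=x_0x_1^pz^{p^2}\qquad(x_0,x_1,z\in U_L),
\end{equation}
where $x_0$ and $x_1$ have levels prime to $p$ and less than $e_L^*$. The level of
$x_1^p$ is less than that of $x_0$, since otherwise $\zeta_p$ would be
$2$-simple. Thus $x_0$ has level $\lev_1(\zeta_p)$ and $x_1$ has level
$\lev_2(\zeta_p)/p$. Let $L'=L(\zeta_{p^2})$.

\begin{prop}\label{degp}
In this situation, let $\psi=n_0\psi_{(\tau_1)}$ and let $u=(u_1,u_2)$ be small.
Put
\[
w_0=n_0\lev_1(\zeta_p),\quad w_1=n_0\lev_2(\zeta_p)/p,\quad
w'=n_0\lev_1(\zeta_{p^2}),
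\]
where the last level is taken in $L'$. Put $A=pw_1+P_0$ and
$C=\min\{u_1,u_2-p(w_0-w_1)\}$. Then
$\MM(L,\psi;\zeta_p,u)=\theta\,\MM(L,\psi;\zeta_p,(u_2))$, where
\[
\theta=
\begin{cases}
1&\text{if }\min\{A,w_0\}>u_1,\\
q_L^{\kappa(w_0)-\kappa(u_1)}/(q_L-1)&\text{if }C<A=w_0\le u_1,\\
q_L^{\kappa(C)-\kappa(u_1)}&\text{if }A=w_0\le C<w',\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
Sort the fields $E$ by their maximal tame subextension $E_0/L$. The fields $E_0$
have total mass $1$. Replacing $L$ by $E_0$ multiplies the levels in (\ref{two})
by $n_0$, and by Lemma~\ref{V}(iii) it preserves the condition $C<w'$. So we may
assume that $n=p$. We may also assume that $\MM(L,\psi)\ne0$. Choose $\varpi$ so
that $x_0=1+[c]\varpi^{w_0}$, and condition on $i_0=P_0$.

We have $V_E(u)\subset V_E((u_2))$. The latter group contains $\zeta_p$ if and
only if
\begin{equation}\label{root}
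x_0\equiv y^p\pmod{\pi^{u_2+1}}\quad\text{for some }y\in U_E.
\end{equation}
Assume this. By Lemma~\ref{V}, we have $\zeta_p\in V_E(u)$ if and only if
$\omega_0(yx_1-1)>u_1$. The ring $\OO_E/(\pi^{u_1+1})$ has characteristic $p$ and
carries the derivation $\partial=\pi\,d/d\pi$. In this ring our condition reads
\begin{equation}\label{dlog}
\partial y/y+\partial x_1/x_1=0.
\end{equation}
The two terms have valuations $w_0$ and $A$, with the understanding that a term
is zero when this number exceeds $u_1$. This settles every case except
$A=w_0\le u_1$, which we now assume. Then $P_0$ is the least $r$ prime to $p$
with $c_r\ne0$.

Put $R=u_2-pw_0\ge0$. By Lemma~\ref{stable}(i), the truth of (\ref{root}) for a
$y$ with given digits depends only on $c_0,\dots,c_R$. Fix these, and fix the
digits of $y$. The lowest term of a logarithmic derivative has exponent prime to
$p$. So (\ref{dlog}) amounts to the vanishing of the coefficient of $\pi^N$ for
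each $N$ prime to $p$ with $w_0\le N\le u_1$. This coefficient is a nonzero
multiple of $c_{N-pw_1}$ plus a function of $y$ and the earlier $c_r$. If $N>C$
then $N-pw_1>R$, so the equation holds with conditional probability $1/q_L$. The
one exception is $N=w_0$, where the equation prescribes a nonzero value for
$c_{P_0}$ and has probability $1/(q_L-1)$. This proves the proposition if
$C<w_0$.

If $C\ge w_0$, it remains to show that $yx_1\in V_E((C))$ if and only if $C<w'$.
This assertion does not involve $\pi$. Since $n=p$ and $p\nmid w_0$, we may choose
$\pi$ so that $c_0=1$ and $y=1+[c^{1/p}]\pi^{w_0}$. The element
$y'=\zeta_{p^2}/(x_1z^p)$ satisfies $y'^p=x_0$. So $L'/L$ is totally ramified of
degree $p$, and we may choose a uniformizer $\pi'$ of $L'$ in the same way, with
$y'$ in place of $y$. Let $(c_r')$ be its sequence.

Suppose that $c_r=c_r'$ for $r<M$, where $1\le M\le R$. By (\ref{lead}) and
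Lemma~\ref{stable}(i), the elements $y^p-1$ and $y'^p-1$ have the same digits up
to place $pw_0+M\le u_2$. Hence so do the expansions of $x_0-1$ in $\pi$ and in
$\pi'$, and Lemma~\ref{digits} gives $c_M=c_M'$. Thus the two sequences agree up
to index $R$. The series $(1+[c^{1/p}]T^{w_0})x_1-1$ lies in $I_{pw_1}$, so
$yx_1-1$ and $y'x_1-1$ have the same digits up to place $pw_1+R\ge C$. By
Lemma~\ref{V}(ii), we have $yx_1\in V_E((C))$ if and only if
$y'x_1\in V_{L'}((C))$. This last condition says that $C<w'$.
\end{proof}

\begin{thm}\label{main2}
Let $F$ be any finite extension of $\Q_p$, and suppose $p^5\nmid e$. Then every
mass occurring in (\ref{formula}) is given explicitly by (\ref{M0}), (\ref{M1}),
Lemma~\ref{V}(iii), and Proposition~\ref{degp}. The number $\II(F,f,e,\sigma)$
depends on $F$ only through the following data:

(i) $q$ and $e_F$;

(ii) the residue degrees and Herbrand functions of the extensions
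$F(\zeta_{p^s})/F$;

(iii) the isomorphism classes of the filtered groups $U_{F_d(\zeta_p)}$.
\end{thm}

\begin{proof}
Consider the $s$th term of (\ref{A}), with $L=F_d$. We have $s+t\le k\le4-a$,
where $a$ is the length of $\tau$.

If $t\le1$ then (\ref{M1}) applies. If $t=1$ and $L_{s+1}/L_s$ is ramified, with
slope $b$, then Kummer theory shows that $\zeta_{p^s}$ has type
$(0,e_{L_s}^*-b)$. Otherwise we may take $h=t$. So these terms are determined by
(i) and (ii).

Let $t\ge2$. If $a=0$ then the term vanishes unless $L_s/L$ is tame, in which
case $L_s=L_1$. The tame totally ramified extensions of a given degree have total
mass $1$. So by Lemma~\ref{V}(iii), the mass is $1$ or $0$ according to whether
$\mu_{p^s}$ lies in a specified group $V_{L_1}(u')$. This is decided by (iii).

If $a\ge1$ then $a=s=1$ and $t=2$. We use (\ref{M1}) if $\zeta_p$ is $2$-simple
in $L_1$, and Proposition~\ref{degp} if it is not. The type of $\zeta_p$, or the
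numbers $w_0$ and $w_1$, are determined by (iii). The condition $C<w'$ is decided
by the ramification of $L_3/L_2$, as in the case $t=1$.
\end{proof}

\begin{cor}
Suppose that $F$ has characteristic $p$, or is as in Theorem~\ref{main1}(i), or
that $p^5\nmid e$. Then the number of isomorphism classes of extensions of $F$
with given $f$, $e$, and discriminant is an explicit finite sum. It is the sum of
(\ref{formula}) over the $\sigma$ for which (\ref{disc}) has the given value.
\end{cor}

\begin{proof}
Only finiteness needs comment. The slopes of an extension are determined by its
indices of inseparability, which are integers between $0$ and $i_0$, and $i_0$ is
determined by the discriminant.
\end{proof}

\section{The Case $e=p^5$}\label{p5}

Let $p$ be odd. Put $w=p^3+1$, $N=p^2w$, $Q=\Q_p(\zeta_p)$, and
$\lambda=\zeta_p-1$. For $\beta=\pm1$, let $F^\beta=Q(\varpi)$ be defined by the
Eisenstein equation
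\begin{equation}\label{eis}
\varpi^N=\lambda\bigl(1+\varpi^{p^2-p}+\beta\varpi^{p^2-1}\bigr).
\end{equation}

\begin{lem}\label{same}
The fields $F^1$ and $F^{-1}$ have the same Herbrand function over $\Q_p$, and
the same data (i)--(iii) of Theorem~\ref{main2}.
\end{lem}

\begin{proof}
The indices of inseparability of $F^\beta/Q$ are $p^2-1$, $p^2-p$, $0$, so its
slopes are $(1/w,1/w)$. This gives the first claim and (i).

Write $G$ for absolute Galois groups, with the upper numbering. For $v>1/w$ we
have $G_Q^v=G_{F^\beta}^{\psi(v)}$, where $\psi=\psi_{F^\beta/Q}$. For
$v\le p-1$, the group $G_Q^v$ maps onto $\text{Gal}(Q(\zeta_{p^s})/Q)$. Hence
$F^\beta(\zeta_{p^s})/F^\beta$ is totally ramified, and its ramification
filtration is independent of $\beta$. This gives (ii).

For (iii) we use Theorems 1.5 and 1.11 of \cite{Pag}. They concern an Eisenstein
polynomial $\sum a_iX^i$ over an unramified extension of $Q$, such that $a_i$ has
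smaller valuation than $p$ for some $i$ prime to $p$. They show that the filtered
group of principal units of the resulting field is determined by the valuations
of the $a_i$. This applies to (\ref{eis}) with $i=p^2-1$.
\end{proof}

Define
\begin{equation}\label{bad}
\begin{split}
u_j&=p^j(w+1)-1\quad(j=1,2,3),\qquad u_4=p^4w+p^3-1,\\
\sigma&=\Bigl(1,\ 1+\frac{u_1-1}p,\ \dots,\ 1+\frac{u_4-1}p\Bigr).
\end{split}
\end{equation}

\begin{thm}\label{main3}
For every odd $p$ we have $\II(F^1,1,p^5,\sigma)\ne\II(F^{-1},1,p^5,\sigma)$.
Hence the last assertion of Theorem~\ref{main2} fails for $e=p^5$, even if the
Herbrand function of $F/\Q_p$ is added to the data.
\end{thm}

\begin{proof}
Let $F=F^\beta$, so that $e_F^*=p^3w$. In (\ref{formula}) we have $d=g=1$. The
term $\tau=\emptyset$ is absent, since $\sigma_2$ is not an integer. Suppose that
$\tau$ contains a slope other than $1$. That slope exceeds $w$, and
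$\sigma_5<p^3w+p^2+1$, so
\[
\psi_\tau(\sigma_5)<n\bigl(\sigma_5-(1-1/p)w\bigr)<np^3w=e_E^*.
\]
Therefore $t=k$ in (\ref{A}), and the contribution of $\tau$ is independent of
$\beta$.

There remains $\tau=(1)$, for which $u$ is the sequence in (\ref{bad}). Here
$n=p$, and the fields $E$ are those with $c_1=\dots=c_{p-2}=0$ and $c_{p-1}\ne0$.
Their total mass is $p-1$, and $\eta=c_{p-1}/c_0$ is uniformly distributed in
${\mathbb F}_p^\times$. Put $\ell=p^3w$, so that $e_E=(p-1)\ell\ge\ell+p^3$. By
(\ref{eis}),
\[
\lambda\equiv\varpi^N-\varpi^{N+p^2-p}-\beta\varpi^{N+p^2-1}\pmod{\pi^{\ell+p^3}}.
\]
Substituting $\varpi=c_0\pi^p(1+\eta\pi^{p-1}+\cdots)$ and computing in
characteristic $p$, we get, to the same modulus,
\begin{equation}\label{expand}
\lambda\equiv c_0^N\pi^\ell\bigl(1+(\eta-1)\pi^{p^3-p^2}+(\eta-\beta)\pi^{p^3-p}
+\beta\eta\,\pi^{p^3-1}\bigr).
\end{equation}

Since $u_4=\rho(u_3)$, the terms of (\ref{formula}) with $4\in J$ cancel in
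pairs, by (\ref{ubar}). For $J\subset\{1,2,3\}$ the sequence $u-1_J$ is reduced,
with $t=3$. Put $Z=\sum_{j=1}^4\kappa(u_j)$. Proposition~\ref{index} gives
\[
[U_E:V_E(u-1_J)]=p^{Z-|J|}\,\bigl|\mu_p\cap V_E\bigl((u_1,u_2,u_3)-1_J\bigr)\bigr|.
\]
The last three terms of (\ref{expand}) are in places $p^2u_1$, $pu_2$, and $u_3$.
By Lemma~\ref{V}(ii), the intersection has order $p$ exactly when all of the
following hold:
\[
3\in J;\qquad 2\in J\text{ or }\eta=\beta;\qquad 1\in J\text{ or }\eta=1.
\]
The number of $\eta$ satisfying these conditions is independent of $\beta$ unless
$J=\{3\}$. For $J=\{3\}$ it is $1$ if $\beta=1$, and $0$ if $\beta=-1$. Therefore
\[
\II(F^{-1},1,p^5,\sigma)-\II(F^1,1,p^5,\sigma)=(p-1)p^{Z-1}\ne0.
\]
The second assertion follows from Lemma~\ref{same}.
\end{proof}

\end{document}
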